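# Positive recurrences and unimodality for descents of acyclic and strong digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer, Gessel, Graves and Liang counted acyclic digraphs, strong digraphs and strong tournaments by descents, using formulas with cancellation. We replace these by recurrences whose coefficients are characters of representations of $GL_2$, and we refine the count of strong digraphs by 2-cycles. It follows that descents are unimodally distributed over acyclic digraphs with any prescribed numbers of vertices, arcs and sources. We prove analogous results for strong digraphs. For strong tournaments we find the exact power of $1+u$ dividing the descent polynomial and show that the quotient is nonnegative and unimodal. This proves a strengthened form of a positivity statement that those authors left open.

## 1. Introduction

Digraphs have vertex set $\{1,\dots,n\}$ and no loops or repeated arcs. An arc $(i,j)$ is an *ascent* if $i<j$ and a *descent* if $i>j$. It is *one-way* if $(j,i)$ is not an arc. A digraph is *strong* if every vertex can reach every other, and *semicomplete* if every two vertices are joined by at least one arc. Put
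$$\operatorname{wt}(D)=y^{\#\text{one-way ascents}}\;z^{\#\text{one-way descents}}\;b^{\#\text{2-cycles}}.$$
The descent–edge weight of [1] is the specialization $z=uy$, $b=yz$.

Let $s_n(y,z,b)$, $c_n(y,z,b)$ and $t_n(y,z)=c_n(y,z,0)$ be the total weights of the strong digraphs, the strong semicomplete digraphs and the strong tournaments on $n$ vertices. Let
$$a_n(\lambda)=\sum_{D\text{ acyclic}}\operatorname{wt}(D)\,\lambda^{\#\text{sources of }D}.$$
Throughout, we write
$$w=y+z,\qquad p=yz,\qquad \tau=1+w+b,\qquad h_j=\sum_{i=0}^j y^{j-i}z^i,$$
$$[n]=\frac{y^n-z^n}{y-z},\qquad [n]!=[1][2]\cdots[n],\qquad {n\brack k}=\frac{[n]!}{[k]!\,[n-k]!}.$$
For a polynomial $f(y,z)$, put $f^+=f(1+y,1+z)$.

### Known results

Archer, Gessel, Graves and Liang [1], extending work of Robinson [8] and Wright [10], proved two main formulas. The first [1, Theorem 10] is
$$F_\lambda(x):=\sum_{n\ge0}a_n(\lambda)\frac{x^n}{[n]!^+}=\frac{\phi((1-\lambda)x)}{\phi(x)},\qquad \phi(x)=\sum_{n\ge0}\frac{(-x)^n}{[n]!^+}.\tag{1}$$
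The second [1, Theorem 6 and Corollary 7] says that, when $b=yz$,
$$\sum_{n\ge1}s_n\frac{x^n}{n!}=-\log\Big(1-\sum_{n\ge1}\eta_n\frac{x^n}{n!}\Big),\tag{2}$$
where the $\eta_n$ are determined by
$$\tau^{\binom n2}=\sum_{k=1}^n{n\brack k}^+\tau^{\binom{n-k}2}\eta_k\qquad(n\ge1).\tag{3}$$
They also showed that $(1+u)^{\lfloor n/2\rfloor}$ divides $t_n(1,u)$, and left open whether the quotient has nonnegative coefficients.

The closest other results I know are the following.

- Celano, Sieger and Spiro [3] showed that the descent polynomial of the labelings of any *one* tournament vanishes at $-1$ to order exactly $\lfloor n/2\rfloor$.
- Bernardi and Fang [2] explained combinatorially the relation between strong digraphs and strong tournaments found in [1]. Monteil and Nurligareev [7] related connected graphs to strong semicomplete digraphs.
- Unimodality of descents is classical for transitive tournaments and for directed cycles. It is known for the class of rooted trees (see [4]), and Grady and Poznanović [5] proved it for the labelings of each rooted forest.

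I know of no earlier unimodality theorem for the full classes of acyclic digraphs, strong digraphs or strong tournaments. In general one cannot argue one isomorphism class at a time. For example, take a directed path on four vertices and add an arc from its first vertex to its last. The 24 labelings of this acyclic digraph have descent distribution $1,8,6,8,1$.

### New results

Let $\mathcal S$ be the set of polynomials in $\mathbb Z[y,z]$ in which every homogeneous component $\sum_k d_k\,y^{m-k}z^k$ is nonnegative, symmetric and unimodal:
$$d_k=d_{m-k},\qquad 0\le d_0\le d_1\le\dots\le d_{\lfloor m/2\rfloor}.$$
Write $\mathcal S[\lambda]$ for the polynomials in $\lambda$ with coefficients in $\mathcal S$, and similarly for other variables. As shown in Section 2, $\mathcal S$ is closed under sums, products and $f\mapsto f^+$. It contains $p$, the polynomials ${n\brack k}$, and
$$r_n=\sum_{j=1}^n\binom nj h_j,\qquad K_{k,l}=w^k{k+l-1\brack k}-{k+l\brack k}\quad(k,l\ge1).$$

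**Theorem 1 (acyclic digraphs).** Define $g_2=1$ and
$$g_{n+1}=r_ng_n+p\sum_{k=2}^{n-1}{n\brack k}^+g_k\,g_{n+1-k}\qquad(n\ge2).\tag{4}$$
Then $a_0(\lambda)=1$ and
$$a_{n+1}(\lambda)=(\lambda+r_n)\,a_n(\lambda)+p\sum_{k=2}^{n}{n\brack k}^+g_k\,a_{n+1-k}(\lambda)\qquad(n\ge0).\tag{5}$$
Consequently $a_n(\lambda)\in\mathcal S[\lambda]$. That is, for all $n,m,j$, the number of acyclic digraphs with $n$ vertices, $m$ arcs, $j$ sources and $k$ descents is symmetric and unimodal in $k$.

At $z=0$ the sum in (5) vanishes, and we recover the product formula of [1] for digraphs without descents.

**Theorem 2 (strong digraphs).** We have $c_1=1$ and, for $n\ge2$,
$$c_n=\sum_{k=1}^{n-1}(w+b)^{\binom{n-k}2}\Big(K_{k,n-k}+{n-1\brack k}\sum_{j=1}^k\binom kj b^jw^{k-j}\Big)c_k.\tag{6}$$
For independent variables $y,z,b$ and all $n\ge1$,
$$s_n=\eta_n+\sum_{k=1}^{n-1}\binom{n-1}{k-1}s_k\,\eta_{n-k},\qquad\text{where }\ \eta_n=c_n(1+y,1+z,b-1).\tag{7}$$
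Consequently $c_n\in\mathcal S[b]$ and $s_n\in\mathcal S[b-1]$. In particular, for all $n$ and $m$, the number of strong digraphs on $n$ vertices with $m$ one-way arcs, $k$ of which are descents, is symmetric and unimodal in $k$.

The case $b=yz=1$ of (7) is in [1], the case $b=1$ follows from [2], and the case $y=z=0$ is in [7]. The main new content of Theorem 2 is (6) and the positivity it gives.

**Theorem 3 (strong tournaments).** For $n\ge3$, the largest power of $w$ dividing $t_n$ is $w^{\mu(n)}$, where
$$\mu(n)=\begin{cases}\lfloor n/2\rfloor+2,&n\equiv2\pmod 3,\\ \lfloor n/2\rfloor,&\text{otherwise.}\end{cases}$$
Moreover $t_n/w^{\mu(n)}\in\mathcal S$. Hence $t_n(1,u)/(1+u)^j$ has nonnegative, symmetric and unimodal coefficients for every $0\le j\le\mu(n)$.

The question in [1] concerns nonnegativity for $j=\lfloor n/2\rfloor$. That case alone has a short proof. Exchanging the labels $2i-1$ and $2i$ changes the descent status only of the arc between them. So the quotient counts the strong tournaments containing all the arcs $(2i-1,2i)$. This argument gives neither unimodality nor the two extra factors.

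The last two theorems fix the total number of arcs.

**Theorem 4.** If $m\ge3n(1+\ln n)$, the number of strong digraphs with $n$ vertices, $m$ arcs and $k$ descents is symmetric and unimodal in $k$.

**Theorem 5.** Let $f_n(\lambda)=\sum\operatorname{wt}(D)\lambda^{|R|}$, summed over digraphs $D$ on $n$ vertices and vertex sets $R$ from which every vertex can be reached. Then $f_n(\lambda)\in\mathcal S[b,\lambda]$. In particular, for all $n,m,j$, the number of such pairs with $m$ arcs, $|R|=j$ and $k$ descents is symmetric and unimodal in $k$.

Theorem 4 covers all but $O(n\log n)$ of the roughly $n^2$ possible values of $m$. I have not proved it in the range $n<m<3n(1+\ln n)$. Theorem 2 does not give that range, because $yz-1\notin\mathcal S$.

## 2. Two lemmas

A symmetric form $\sum_k d_ky^{m-k}z^k$ equals
$$\sum_{k\le m/2}(d_k-d_{k-1})\,p^kh_{m-2k},\qquad d_{-1}=0.$$
So $\mathcal S$ consists of the nonnegative integer combinations of the polynomials $p^ih_j$. These are the Schur polynomials in two variables. Thus $\mathcal S$ is the set of characters of polynomial representations of $GL_2(\mathbb C)$, and it is closed under sums and products. This route to unimodality is classical; see [9].

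**Lemma 6.** The polynomials ${n\brack k}$ and $K_{k,l}$ lie in $\mathcal S$. If $f\in\mathcal S$, then $f^+\in\mathcal S$.

*Proof.* Let $V=\mathbb C^2$ and $W=\operatorname{Sym}^kV$. The monomial basis of $\operatorname{Sym}^lW$ is indexed by partitions in an $l\times k$ rectangle, so its character is ${k+l\brack k}$. Multiplication gives equivariant surjections
$$V^{\otimes k}\otimes\operatorname{Sym}^{l-1}W\to W\otimes\operatorname{Sym}^{l-1}W\to\operatorname{Sym}^lW.$$
The kernel of the composite has character $K_{k,l}$.

For the last claim it suffices to note that $p^+=1+w+p$ and
$$h_j^+=\frac{(1+y)^{j+1}-(1+z)^{j+1}}{y-z}=\sum_{i=0}^j\binom{j+1}{i+1}h_i.\qquad\square$$

The next lemma is [1, Lemmas 1 and 5] in homogeneous form. Its first part is the inversion interpretation of Gaussian coefficients. Its second part follows by choosing each arc independently.

**Lemma 7.** Let $A$ range over the $k$-subsets of $\{1,\dots,n\}$, with complement $A^c$. The total weight of the arc sets $A\times A^c$ is ${n\brack k}$. The total weight of the pairs $(A,E)$ with $E\subseteq A\times A^c$, each weighted by its arc set $E$, is ${n\brack k}^+$.

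## 3. Proof of Theorem 1

Put $\alpha=1+y$ and $\beta=1+z$. Since $\alpha^n-\beta^n=(y-z)[n]^+$,
$$\phi(\alpha x)-\phi(\beta x)=-(y-z)\,x\,\phi(x).\tag{8}$$
Dividing by $\phi(x)$ and using (1) gives
$$F_{-y}(x)+yx=F_{-z}(x)+zx.$$
Since $a_0(\lambda)=1$ and $a_1(\lambda)=\lambda$, this common series is $1+O(x^2)$. Write it as $1-pG(x)$, where
$$G(x)=\sum_{k\ge2}\gamma_k\frac{x^k}{[k]!^+},\qquad \gamma_k=-\frac{a_k(-y)}{p}\in\mathbb Q(y,z).$$
Thus
$$\frac{\phi(\alpha x)}{\phi(x)}=1-yx-pG(x),\qquad \frac{\phi(\beta x)}{\phi(x)}=1-zx-pG(x).$$

Now replace $x$ by $(1-\lambda)x$ in (8) and divide by $\phi(x)$. This gives
$$F_\lambda(\alpha x)\big(1-yx-pG(x)\big)-F_\lambda(\beta x)\big(1-zx-pG(x)\big)=(y-z)(\lambda-1)\,xF_\lambda(x).$$
Divide by $(y-z)x$, and use the identities
$$\frac{F_\lambda(\alpha x)-F_\lambda(\beta x)}{(y-z)x}=\sum_{n\ge0}a_{n+1}(\lambda)\frac{x^n}{[n]!^+},\qquad \frac{y\alpha^n-z\beta^n}{y-z}=1+r_n.$$
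The result is
$$\big(1-pG(x)\big)\sum_{n\ge0}a_{n+1}(\lambda)\frac{x^n}{[n]!^+}=\sum_{n\ge0}(\lambda+r_n)\,a_n(\lambda)\frac{x^n}{[n]!^+}.$$
Comparing coefficients gives (5) with $\gamma_k$ in place of $g_k$.

To identify $\gamma_k$, set $\lambda=-y$ in this recurrence. For $n=1$ we get $a_2(-y)=(w-y)(-y)=-p$, so $\gamma_2=1$. For $n\ge2$, divide by $-p$ and separate the term $k=n$, in which $a_1(-y)=-y$:
$$\gamma_{n+1}=(r_n-y)\gamma_n+p\sum_{k=2}^{n-1}{n\brack k}^+\gamma_k\gamma_{n+1-k}+y\gamma_n.$$
The terms $\mp y\gamma_n$ cancel, leaving (4). Hence $\gamma_k=g_k$, and (5) holds.

By Lemma 6 and induction, (4) gives $g_n\in\mathcal S$. Then (5) gives $a_n(\lambda)\in\mathcal S[\lambda]$. $\square$

**Example.** At $\lambda=y=1$ and $z=u$, recurrence (5) gives
$$a_4=(8+7u+4u^2+u^3)(8+11u+5u^2+u^3)+u(17+18u+7u^2+u^3).$$
The coefficients are $64,161,167,102,39,9,1$, in agreement with [1, Table 3].

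## 4. Proof of Theorem 2

Put $v=w+b$. A nonempty semicomplete digraph has a unique source strong component. If its vertex set is $A$, then the arcs between $A$ and $A^c$ are exactly those of $A\times A^c$. The digraph on $A^c$ is an arbitrary semicomplete digraph. By Lemma 7,
$$v^{\binom n2}=\sum_{k=1}^n{n\brack k}v^{\binom{n-k}2}c_k\qquad(n\ge1).\tag{9}$$

We compare consecutive equations, as in Kaluza's argument for reciprocals of power series [6]. For $n\ge2$, multiply equation (9) for $n-1$ by $v^{n-1}$. Since $n-1+\binom{n-1-k}2=k+\binom{n-k}2$, we get
$$v^{\binom n2}=\sum_{k=1}^{n-1}v^k{n-1\brack k}v^{\binom{n-k}2}c_k.$$
Comparison with (9) yields
$$c_n=\sum_{k=1}^{n-1}v^{\binom{n-k}2}\Big(v^k{n-1\brack k}-{n\brack k}\Big)c_k.$$
Expanding $v^k=(w+b)^k$ gives (6). By Lemma 6 and induction, $c_n\in\mathcal S[b]$.

For (7) we use Robinson's inclusion–exclusion, as in [1], keeping $b$ independent. Define $\eta_n$ by (2). By the exponential formula, $-\eta_k$ is the total weight of the disjoint unions of strong digraphs on $k$ vertices, with a sign $-1$ for each component.

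Sum $(-1)^{|C|}\operatorname{wt}(D)$ over all digraphs $D$ on $n\ge1$ vertices and all sets $C$ of source strong components of $D$. The sum is $0$, because every $D$ has a source component.

Alternatively, first choose the set $A$ of vertices covered by $C$. The digraph on $A$ is a disjoint union of strong digraphs, and the digraph on $A^c$ is arbitrary. No arc goes from $A^c$ to $A$. The arcs from $A$ to $A^c$ are arbitrary, and are necessarily one-way. By Lemma 7,
$$0=\tau^{\binom n2}-\sum_{k=1}^n{n\brack k}^+\tau^{\binom{n-k}2}\eta_k.$$
So (3) holds for independent $y,z,b$.

The substitution $(y,z,b)\mapsto(1+y,1+z,b-1)$ sends $v$ to $\tau$ and turns (9) into (3). Since (3) has a unique solution, $\eta_n=c_n(1+y,1+z,b-1)$. Differentiating (2) and clearing the denominator gives the recurrence in (7).

By Lemma 6, $\eta_n\in\mathcal S[b-1]$, so $s_n\in\mathcal S[b-1]$ by induction. Setting $b=1$ gives the last assertion. $\square$

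## 5. Proof of Theorem 3

At $b=0$, recurrence (6) reads
$$t_1=1,\qquad t_n=\sum_{l=1}^{n-1}w^{\binom l2}K_{n-l,l}\,t_{n-l}\quad(n\ge2).\tag{10}$$
In particular $t_2=K_{1,1}=0$. Division by $w$ does not preserve $\mathcal S$ in general, so we need a lemma.

**Lemma 8.** (a) If $k$ is odd, then $K_{k,1}\in w\mathcal S$. (b) If $k\equiv1\pmod6$, then $K_{k,3}\in w\mathcal S$.

*Proof.* All the polynomials involved are homogeneous and symmetric, so we may set $(y,z)=(1,u)$.

(a) We have
$$K_{k,1}/w=(1+u)^{k-1}-(1+u^2+\dots+u^{k-1}).$$
The constant term is $0$. Up to the middle, the binomial coefficients increase by at least $1$ at each step, while the subtracted coefficients are $0$ or $1$.

(b) For $k=1$ we have $K_{1,3}=pw$. For $k\ge7$, write $K_{k,3}/w=P-Q$, where
$$P=w^{k-2}[k+1][k+2],\qquad Q=\frac{[k+1]}{[2]}\cdot\frac{[k+2]}{[3]}\cdot\frac{[k+3]}{[2]}.$$
Both are polynomials of degree $3k-1$. Let $P_j$ and $Q_j$ be the coefficients of $u^j$ in $(1-u)P$ and $(1-u)Q$. We must show that $P_j\ge Q_j$ for $0\le j\le(3k-1)/2$. Clearly $P_0=Q_0=1$.

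First,
$$(1-u)Q=(1+u^2+\dots+u^{k-1})\,(1+u^3+\dots+u^{k-1})\,(1-u+u^2-\dots-u^{k+2}).$$
Each coefficient of the product of the last two factors is a sum of consecutive alternating signs, so it lies in $\{0,\pm1\}$. The first factor has $(k+1)/2$ terms. Hence $Q_j\le(k+1)/2\le k-2$.

Next,
$$(1-u)P=(1+u)^{k-2}(1+u+\dots+u^k)(1-u^{k+2}).$$
For $1\le j\le k$ this gives $P_j=\sum_{i\le j}\binom{k-2}i\ge k-1$. For $j=k+1+d$ with $0\le d\le(k-3)/2$, it gives
$$P_j=\sum_{i\ge d+1}\binom{k-2}i-\sum_{i\le d-1}\binom{k-2}i=\sum_{i=d+1}^{k-2-d}\binom{k-2}i\ge\binom{k-2}{(k-1)/2}\ge k-2.\qquad\square$$

We will use the inequalities
$$\binom l2+\Big\lfloor\frac{n-l}2\Big\rfloor\ \ge\ \begin{cases}\lfloor n/2\rfloor,&l\ge2,\\ \lfloor n/2\rfloor+2,&l\ge4.\end{cases}\tag{11}$$
They follow from $\lfloor n/2\rfloor-\lfloor(n-l)/2\rfloor\le\lceil l/2\rceil$.

**Step 1: $t_n\in w^{\lfloor n/2\rfloor}\mathcal S$ for all $n\ge1$.** Use induction in (10). The terms with $l\ge2$ are covered by (11). The term $l=1$ is covered by the induction hypothesis when $n$ is odd. When $n$ is even, Lemma 8(a) supplies the missing factor $w$.

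**Step 2: $t_n\in w^{\lfloor n/2\rfloor+2}\mathcal S$ for $n\equiv2\pmod3$.** Use induction, starting from $t_2=0$, and let $n\ge5$. In (10), the terms with $l\ge4$ are covered by Step 1 and (11). The term $l=3$ is covered by the induction hypothesis for $t_{n-3}$ and (11).

Since
$$wK_{n-2,2}=[n-1]\big(w^{n-1}-[n]\big)=[n-1]K_{n-1,1},$$
the terms $l=1,2$ sum to $K_{n-1,1}Z$, where $Z=t_{n-1}+[n-1]t_{n-2}$. Put $\nu=\lfloor(n-1)/2\rfloor$. By Lemma 8(a), it suffices to show that $Z\in w^{\nu+2}\mathcal S$.

Expand $t_{n-1}$ by (10), and use $K_{n-2,1}+[n-1]=w^{n-2}$:
$$Z=w^{n-2}t_{n-2}+\sum_{l=2}^{n-2}w^{\binom l2}K_{n-1-l,l}\,t_{n-1-l}.$$
Each term lies in $w^{\nu+2}\mathcal S$:

- For the first term, use Step 1 and $n-2\ge3$.
- For $l=2$, the induction hypothesis gives $t_{n-3}\in w^{\nu+1}\mathcal S$.
- For $l=3$, Step 1 gives the exponent $\lfloor n/2\rfloor+1$. This equals $\nu+2$ if $n$ is even. If $n$ is odd, then $n-4\equiv1\pmod6$, and Lemma 8(b) supplies the missing factor.
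- For $l\ge4$, use Step 1 and (11) with $n-1$ in place of $n$.

**Step 3: the exponent is exact.** Set $(y,z,b)=(1,u,0)$. Then (9) says
$$\sum_{n\ge1}t_n\frac{x^n}{[n]!}=1-\Big(\sum_{n\ge0}w^{\binom n2}\frac{x^n}{[n]!}\Big)^{-1}.$$
At $u=-1$, the polynomial $[j]$ has a simple zero for even $j\ge2$ and equals $1$ for odd $j$. So $[n]!$ vanishes there to order exactly $\lfloor n/2\rfloor$.

Expand each coefficient in powers of $w=1+u$. The series in parentheses is $1+x+x^2+w^2x^3+O(w^3)$. Therefore
$$\sum_{n\ge1}t_n\frac{x^n}{[n]!}=1-\frac{1-x}{1-x^3}+w^2\,\frac{x^3(1-x)^2}{(1-x^3)^2}+O(w^3).$$
If $n\not\equiv2\pmod3$, then $t_n/[n]!=\pm1+O(w^2)$. If $n=3j+2$ with $j\ge1$, then $t_n/[n]!=jw^2+O(w^3)$. In both cases $t_n$ vanishes to order exactly $\mu(n)$. $\square$

For example, $t_5(1,u)=u(1+u)^4(1+9u+14u^2+9u^3+u^4)$.

## 6. Proof of Theorem 4

Let $N=\binom n2$. Let $\sigma(a,k)$ be the number of strong digraphs with $a$ ascents and $k$ descents, now counting all arcs. Reversing every arc shows that $\sigma(a,k)=\sigma(k,a)$.

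We may assume $m\le n(n-1)$, which together with the hypothesis forces $n\ge8$. It suffices to prove
$$\sigma(a,k)\le\sigma(a-1,k+1)\qquad\text{whenever }a+k=m\text{ and }k+2\le a\le N.\tag{12}$$

**Case 1: $a-k\ge2n-1$.** A strong digraph has a strong spanning subgraph with at most $2n-2$ arcs, namely the union of a spanning in-tree and a spanning out-tree with a common root. So from each digraph counted by $\sigma(a,k)$, there are at least $(a-2n+2)(N-k)$ ways to delete an ascent and add a descent while staying strong. Each resulting digraph arises in at most $(k+1)(N-a+1)$ ways. Since $a-2n+2\ge k+1$ and $N-k\ge N-a+1>0$, inequality (12) follows.

**Case 2: $a-k\le2n-2$.** Put $\theta=(k+1)/N$. Since $k\ge m/2-n+1$,
$$\theta(n-1)=\frac{2(k+1)}n\ge\frac mn-2\ge1+3\ln n.$$
Choose a digraph uniformly among all those with $a-1$ ascents and $k+1$ descents. Let $\varepsilon$ be the probability that it is not strong.

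A uniform $h$-subset of an $N$-set avoids $i$ given elements with probability at most $(1-h/N)^i$. The ascents and descents are chosen independently, and $a-1\ge k+1$. So any $i$ given arcs are all absent with probability at most $e^{-\theta i}$.

A digraph that is not strong has a nonempty proper vertex set with no outgoing arc. Hence
$$\varepsilon\le2\sum_{1\le j\le n/2}\frac{\psi(j)}{j!},\qquad \psi(j)=n^je^{-\theta j(n-j)}.$$
The function $\ln\psi$ is convex, and
$$\psi(1)\le e^{-1}n^{-2},\qquad \psi(n/2)\le(en)^{-n/4}\le e^{-1}n^{-2}.$$
Thus $\varepsilon\le2(e-1)e^{-1}n^{-2}<1/N$.

Finally, $(k+1)/a\le1-1/N$ and $N-a+1\le N-k$, so
$$\begin{aligned}\sigma(a,k)\le\binom Na\binom Nk&=\frac{(k+1)(N-a+1)}{a\,(N-k)}\binom N{a-1}\binom N{k+1}\\&\le(1-\varepsilon)\binom N{a-1}\binom N{k+1}=\sigma(a-1,k+1).\qquad\square\end{aligned}$$

## 7. Proof of Theorem 5

Let $U(x)=\sum_{n\ge0}\tau^{\binom n2}x^n/[n]!^+$. Given any digraph $D$ and any vertex set $R$, let $A$ be the set of vertices not reachable from $R$. No arc goes from $A^c$ to $A$. The digraph on $A$ and the arcs from $A$ to $A^c$ are arbitrary, and the pair induced on $A^c$ is counted by $f_{n-|A|}$. By Lemma 7,
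$$\sum_{n\ge0}f_n(\lambda)\frac{x^n}{[n]!^+}=\frac{U((1+\lambda)x)}{U(x)}.$$

Let $*$ denote the substitution
$$y\mapsto\frac{1+y}\tau-1=-\frac{b+z}\tau,\qquad z\mapsto\frac{1+z}\tau-1=-\frac{b+y}\tau.$$
Then $([n]^+)^*=\tau^{1-n}[n]^+$, so $\phi^*(x)=U(-x)$. By (1),
$$f_n(\lambda)=(-1)^n\tau^{\binom n2}a_n^*(-\lambda).$$

We have $p^*=\pi/\tau^2$, where $\pi=b^2+bw+p\in\mathcal S[b]$. From $r_n=[n+1]^+-[n]^+-1$ we get $r_n^*=-\tilde r_n/\tau^n$, where
$$\begin{aligned}\tilde r_n&=\tau^n+\tau[n]^+-[n+1]^+\\&=\big(\tau^n-(1+w)^n\big)+\sum_{j=1}^n\binom njK_{j,1}+(w+b)[n]^+.\end{aligned}$$
The second line uses $K_{j,1}=w^j-h_j$, and it shows that $\tilde r_n\in\mathcal S[b]$.

Put $\tilde g_n=(-1)^n\tau^{\binom n2-1}g_n^*$. Applying $*$ to (4) and (5) gives $\tilde g_2=f_0=1$ and
$$\tilde g_{n+1}=\tilde r_n\tilde g_n+\pi\sum_{k=2}^{n-1}{n\brack k}^+\tau^{k-1}\tilde g_k\,\tilde g_{n+1-k},$$
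$$f_{n+1}=(\lambda\tau^n+\tilde r_n)f_n+\pi\sum_{k=2}^{n}{n\brack k}^+\tau^{k-1}\tilde g_k\,f_{n+1-k}.$$
By induction, $\tilde g_n\in\mathcal S[b]$ and $f_n\in\mathcal S[b,\lambda]$. Since $p\in\mathcal S$, setting $b=p$ gives the statement about total numbers of arcs. $\square$
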